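\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\Alph{claim}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\evid}[1]{\textsf{#1}}

\begin{document}

\title{Ultrafilter addition and the rigidity of $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The addition of the positive integers extends to their Stone--\v Cech compactification $\beta\N$, and the free ultrafilters form a subsemigroup $\N^*$. By a 1995 theorem of Hindman and Strauss, the identity is the only continuous automorphism of $\N^*$.

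We remove the continuity assumption: the abstract semigroups $\beta\N$ and $\N^*$ have no non-trivial automorphisms, and the only non-trivial automorphism of $\beta\Z$ or $\Z^*$ is $p\mapsto -p$. The central step is to show that every homomorphism from $\N^*$ to $\Z$ is zero. All results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta\Z$ be the compact space of ultrafilters on the integers (our conventions are collected at the end of this section). The rule
\[
A\in p+q \iff \{n\in\Z: A-n\in q\}\in p
\]
extends the addition of $\Z$ to an associative operation on $\beta\Z$. The closure $\beta\N$ of the positive integers is a subsemigroup, and so are the remainders $\N^*:=\beta\N\setminus\N$ and $\Z^*:=\beta\Z\setminus\Z$. These semigroups are basic tools in Ramsey theory and topological dynamics \cite{HS}.

Their \emph{continuous} embeddings are severely restricted. Answering a question of van Douwen, Strauss \cite{St} proved that $\N^*$ contains no topological and algebraic copy of $\beta\N$. Hindman and Strauss \cite{HS95} then showed that the continuous injective endomorphisms of $\N^*$ are induced by the maps $n\mapsto kn$ with $k\in\N$, and obtained a similar result for $\Z^*$. In particular, $\N^*$ is rigid when its topology and its addition are taken together. The topology alone is far from rigid, and whether all autohomeomorphisms of $\N^*$ come from bijections between cofinite subsets of $\N$ is independent of ZFC (see \cite[Sect.~2]{HvM}). This leaves the addition alone.

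\begin{question}\label{q:aut}
Does any of the semigroups $\beta\N$, $\N^*$, $\beta\Z$, and $\Z^*$ have a discontinuous automorphism?
\end{question}

We recall questions of this kind being attributed to Protasov, though we cannot give a precise reference. The closest published result that we know of is \cite{HS95}.

There is an obvious source of potential examples. If $\chi\colon\beta\N\to\Z$ is a non-zero homomorphism vanishing on $\N$, then $p\mapsto\chi(p)+p$ is a discontinuous automorphism of $\beta\N$. So Question \ref{q:aut} leads to a second one.

\begin{question}\label{q:hom}
Is there a non-zero homomorphism from $\N^*$, or from $\beta\N$, to $\Z$?
\end{question}

We answer both questions in the negative, with no set-theoretic hypothesis beyond ZFC (Theorem \ref{thm:main} and Corollary \ref{cor:hom}).

The answer to Question \ref{q:hom} rests on the existence of certain transitive pairs in the universal minimal flow (Theorem \ref{thm:pair}). For metrizable flows, statements of this type follow from the Baire category theorem, as in the work of Akin and Kolyada \cite{AK} on proximal cells. Here we have to meet continuum many dense open conditions, and we replace category by an ideal of sets of integers built for the purpose (Lemma \ref{lem:ideal}).

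For Question \ref{q:aut}, we encode the subsets of $\Z$, with their disjoint unions, by equations between ultrafilters (Sect.~\ref{sec:code}). By following the codes of the singletons under an automorphism, we obtain a function on the integers that induces the automorphism up to integer translations, and we prove that this function can be taken of the form $n\mapsto\lfloor\lambda n\rfloor$ (Sect.~\ref{sec:rep}). The translations are then eliminated by the results on homomorphisms.

\subsection*{Generalities}
We set $\omega:=\N\cup\{0\}$. We write $\cc$ for the cardinality of the continuum and $\dd$ for the least size of a dominating family of functions $\N\to\N$. An \evid{interval} is a finite set of consecutive integers, and its \evid{length} is its cardinality. Homomorphisms are never assumed to be continuous.

A statement holds for \evid{$p$-most} $n$ if it holds on a member of the ultrafilter $p$. If $f$ is an integer-valued function defined on a member of $p$, then $f(p)$ is the image ultrafilter; this explains the notation $-p$. Right translations of $\beta\Z$ are continuous. The integers are central and act freely on $\beta\Z$, and $\N^*$ and $\Z^*$ are closed left ideals of $\beta\Z$.

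A \evid{flow} is a non-empty compact Hausdorff space with an action of $\Z$ by homeomorphisms; products carry the diagonal action. We put $p\cdot x:=\lim_{n\to p}n\cdot x$ for $p\in\beta\Z$, so that $(p+q)\cdot x=p\cdot(q\cdot x)$. This action preserves closed invariant sets and commutes with continuous equivariant maps. In the flow $\beta\Z$ we have $p\cdot x=p+x$. We denote by $\Omega$ the power set of $\Z$, with the product topology and the action $n\cdot A:=A-n$. Thus,
\begin{equation}\label{eq:shift}
k\in p\cdot A\iff A\in k+p .
\end{equation}
For the basic theory of $\beta\Z$, we refer to \cite{HS}.

\section{Preliminaries on ultrafilters and the Ellis group}

Call $q\in\Z^*$ \evid{thin} if it has a member $A$ such that $A\cap(A+n)$ is finite for all $n\ne0$. Every infinite subset of $\Z$ belongs to a thin ultrafilter. The following facts are well known.

\begin{lemma}\label{lem:basic}
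Let $p,q\in\beta\Z$.
\begin{enumerate}
\item If $\beta\Z+p$ meets $\beta\Z+q$, then $p\in\beta\Z+q$ or $q\in\beta\Z+p$.
\item If $q$ is thin, then $q\notin\Z^*+\Z^*$ and $x\mapsto x+q$ is injective on $\beta\Z$.
\item If $f_1(p)=f_2(p)=q$ and $g(q)=p$, then $f_1=f_2$ on a member of $p$.
\item Every non-empty $G_\delta$ subset of $\N^*$ has non-empty interior in $\N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (iv), see \cite[Chaps.~6 and 3]{HS}. If $A$ witnesses that $q$ is thin and $r\in\Z^*$, then $A\in n+r$ for at most one integer $n$. Hence $q\notin\Z^*+r$, and the orbit $\Z+q$ is discrete. This proves (ii), since disjoint subsets of a countable discrete subset of $\beta\Z$ have disjoint closures. Finally, a function that fixes an ultrafilter is the identity on one of its members \cite[Chap.~3]{HS}. So in (iii) we have $f_2=f_1\circ g\circ f_2=f_1$ on a member of $p$.
\end{proof}

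\begin{lemma}\label{lem:sign}
Let $\varphi$ be an automorphism of $S\in\{\N^*,\Z^*\}$. There is $\varepsilon\in\{1,-1\}$ such that $\varphi(n+x)=\varepsilon n+\varphi(x)$ for all $n\in\Z$ and $x\in S$.
\end{lemma}

\begin{proof}
The permutation $t(x):=\varphi(1+\varphi^{-1}(x))$ of $S$ satisfies $t(x)+y=x+t(y)$. Take a thin $q\in\N^*$. By Lemma \ref{lem:basic}(i) and (ii), $t(q)=u+q$ for some $u\in\beta\Z$. Cancelling $q$ in $t(x)+q=x+u+q$ gives $t(x)=x+u$ for all $x\in S$. As $q$ is in the range of $t$, the element $u$ must be an integer $\varepsilon$. The same argument for $\varphi^{-1}$ gives an integer $\varepsilon'$, and $\varepsilon\varepsilon'=1$.
\end{proof}

Let $M$ be a minimal left ideal of $\beta\Z$ and $e\in M$ an idempotent. Then $x+e=x$ for all $x\in M$, so $M$ is a retract of $\beta\Z$ and is extremally disconnected. Moreover, $M$ is a minimal flow. Hence, for each non-empty open $U\subseteq M$, there is $r$ such that, for all $x\in M$, every interval of length $r$ contains an $n$ with $n+x\in U$. Unless otherwise stated, $M$ and $e$ are fixed, with $M\subseteq\N^*$.

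The set $G:=e+M$ is a group with identity $e$, the \evid{Ellis group}. For $x\in M$ and $g\in G$, we abbreviate $x+g$ to $xg$, and we write $g^{-1}$ for the inverse of $g$. The \evid{trace} of a closed invariant set $Z\subseteq M\times M$ is $\{g\in G:(e,g)\in Z\}$. Traces are the closed sets of the \evid{$\tau$-topology} on $G$. We use two classical facts (see \cite{EGS}, \cite[Chap.~14]{Au}, and, for this description of the topology, \cite{EE}).
\begin{itemize}
\item The $\tau$-topology is compact and $T_1$. Inversion and all left and right translations are homeomorphisms.
\item If $F$ is a $\tau$-closed subgroup, then the intersection $F'$ of the $\tau$-closures of the neighbourhoods of $e$ in $F$ is a $\tau$-closed normal subgroup of $F$, and $F/F'$ is a compact Hausdorff topological group.
\end{itemize}
Put $F_0:=F$ and $F_{\alpha+1}:=F_\alpha'$, and take intersections at limit ordinals. These subgroups are normal in $F$, since conjugations are homeomorphisms. They stabilize at a subgroup $F_\infty$ with $F_\infty'=F_\infty$. This equality says that $F_\infty$ is \evid{irreducible}: all its non-empty $\tau$-open subsets are dense, or equivalently, it is not a finite union of proper $\tau$-closed subsets.

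\begin{lemma}\label{lem:core}
Let $A\subseteq F$ be $\tau$-closed subgroups of $G$, with $F$ irreducible. If $H\subseteq F$ is $\tau$-closed and $HA=F$, then $HA_\infty=F$.
\end{lemma}

\begin{proof}
The product of the traces of $Z_1$ and $Z_2$ is the trace of their relational composition. Indeed, if $g\in G$, $(e,y)\in Z_1$, and $(y,g)\in Z_2$, then we may replace $y$ by $e+y\in G$; and for $y\in G$, we have $(y,g)\in Z_2$ if and only if $(e,y^{-1}g)\in Z_2$. So products of $\tau$-closed sets are $\tau$-closed.

Suppose that $HA_\alpha=F$, and let $N$ be the $\tau$-closure of a neighbourhood of $e$ in $A_\alpha$. Finitely many right translates of $N$ cover $A_\alpha$, so finitely many right translates of $HN$ cover $F$. By irreducibility, $HN=F$. For $f\in F$, the closed set $H^{-1}f$ thus meets every such $N$, and by compactness it meets $A_{\alpha+1}$. Hence $HA_{\alpha+1}=F$. Compactness also settles the limit steps.
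\end{proof}

The next proof uses an infinite system of equations in the manner of Higman \cite{Hi}.

\begin{lemma}\label{lem:cubes}
Let $F$ be a $\tau$-closed subgroup of $G$. A homomorphism $\chi\colon F\to\Z$ that vanishes on $F_\infty$ is zero.
\end{lemma}

\begin{proof}
Fix $a\in F$. We solve the system $x_n=ax_{n+1}^3$ ($n\in\omega$) in $F/F_\alpha$ by induction on $\alpha$, each solution lifting the previous ones. At limit stages, we intersect decreasing chains of $\tau$-closed cosets. Given a solution in $F/F_\alpha$, let $C_n$ be the set of lifts of $x_n$ to $F/F_{\alpha+1}$, topologized as a coset of the compact Hausdorff group $F_\alpha/F_{\alpha+1}$. The map $x\mapsto ax^3$ sends $C_{n+1}$ to $C_n$, and it is continuous because
\[
(gy)^3=g^3(g^{-2}yg^2)(g^{-1}yg)y .
\]
So the inverse limit of the $C_n$ is non-empty, which gives the required lift.

A solution in $F/F_\infty$ yields $u_n\in\chi(F)$ with $u_n=\chi(a)+3u_{n+1}$, that is, $2u_n+\chi(a)=3(2u_{n+1}+\chi(a))$. Thus $2u_0+\chi(a)$ is divisible by all powers of $3$, and hence is zero. We conclude that $\chi(F)=2\chi(F)$, so $\chi(F)=\{0\}$.
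\end{proof}

\section{Homomorphisms into the integers}

In view of Lemma \ref{lem:cubes}, we want to prove that homomorphisms from $\N^*$ to a group are trivial on irreducible subgroups of $G$. The following combinatorial lemma will drive an induction of length $\cc$. The device of keeping a large supply of independent objects, of which each set can spoil only finitely many, goes back to Kunen \cite{Ku}.

\begin{lemma}\label{lem:ideal}
There is a subflow $\Lambda\subseteq\N^*$ with the following property, where a set is called \evid{large} if it belongs to some $p\in\Lambda$. Given a function $\rho\colon\N\to\N$ and a family $\mathcal L$ of fewer than $\cc$ large sets, there are positive integers $l_0<l_1<\cdots$ such that $L\setminus Q$ is large whenever $L\in\mathcal L$ and $Q\subseteq\Z$ satisfies:
\begin{itemize}
\item[$(*)$] for all sufficiently large $m$, every subinterval of $[0,l_{m+1})$ of length $\rho(l_m)$ contains an interval of length $l_m$ disjoint from $Q$.
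\end{itemize}
\end{lemma}

\begin{proof}
A \evid{scale} is a sequence of intervals $[l_m,r_m]$, called its \evid{bands}, with $0<l_0<r_0<l_1<r_1<\cdots$. It is \evid{$\rho$-wide} if $r_m\ge\rho(l_m)$ for all $m$. Its \evid{current band} at a time $t\ge l_0$ is the last band with $l_m\le t$. Given a finite set $J$ of scales, we call $t$ a \evid{$J$-time} if the members of $J$ have current bands at $t$, and these are pairwise disjoint and contained in $[0,t/2]$. A family of scales is \evid{free} if each of its finite subsets $J$ has arbitrarily large $J$-times.

\begin{claim}\label{cl:free}
There is a free family $\mathcal S$ containing $\cc$ many $\rho$-wide scales for every $\rho$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:free}]
Let $(\rho_\xi)_{\xi<\dd}$ be increasing functions with $\rho_\xi(l)>l$, such that each $\rho$ is everywhere below one of them. For all $\xi$ and $s\in\N$, fix pairwise disjoint intervals of the form $[l,\rho_\xi(l)]$, indexed by $\{0,1\}^s$ and contained in $[s,\bar\rho_\xi(s)]$ for a suitable integer $\bar\rho_\xi(s)$.

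We first construct by induction a free family $(B_\xi)_{\xi<\dd}$, where $B_\xi$ has bands of the form $[s,\bar\rho_\xi(s)]$. At stage $\xi$, let $J$ be a finite set of earlier scales. For each $s$, choose a $J$-time $t_J(s)\ge2\bar\rho_\xi(s)$ whose current bands lie above $\bar\rho_\xi(s)$, in such a way that $t_J$ is increasing. There are fewer than $\dd$ sets $J$. So there is a sequence $(s_m)$ with $s_{m+1}>\bar\rho_\xi(s_m)$ that is not eventually dominated by any of the functions $m\mapsto t_J^m(m)$, the exponent denoting iteration.

For each $J$, we have $s_{m+1}>t_J(s_m)$ infinitely often. Otherwise, for some $m_0$ and all large $m$, we would get $s_m\le t_J^{m-m_0}(s_{m_0})\le t_J^m(m)$. Let $B_\xi$ have the bands $[s_m,\bar\rho_\xi(s_m)]$. Whenever $s_{m+1}>t_J(s_m)$, the integer $t_J(s_m)$ is a $(J\cup\{B_\xi\})$-time. This completes the induction.

For $x\in\{0,1\}^\omega$, let $B_{\xi,x}$ be the scale that selects, in each band $[s,\bar\rho_\xi(s)]$ of $B_\xi$, the interval indexed by the first $s$ digits of $x$. It is $\rho_\xi$-wide. Given finitely many pairs $(\xi,x)$, every sufficiently large time that works for the corresponding $B_\xi$ also works for the $B_{\xi,x}$. So the $B_{\xi,x}$ form the desired family.
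\end{proof}

Let $\sigma$ be a finite set of pairwise disjoint bands and $I$ an interval. We define recursively when a set $Q$ is \evid{$\sigma$-porous in $I$}. If $\sigma=\varnothing$, this means that $Q\cap I=\varnothing$. If $[l,r]$ is the highest band in $\sigma$, it means that every subinterval of $I$ of length $r$ contains an interval of length $l$ in which $Q$ is $(\sigma\setminus\{[l,r]\})$-porous. Porosity passes to subsets of $Q$ and to subintervals of $I$.

For finite $J\subseteq\mathcal S$, call $Q$ \evid{$J$-small} if there is $C\in\omega$ such that, for all sufficiently large $J$-times $t$, the set $Q$ is $\sigma$-porous in $[C,t-C]$, where $\sigma$ consists of the current bands of $J$ at $t$. Subsets and translates of $J$-small sets are $J$-small, and $\Z\setminus\N$ is $\varnothing$-small. The set $\Z$ is not $J$-small: at a large $J$-time, each interval in the recursion is long enough to contain the next one, and the last one is non-empty.

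\begin{claim}\label{cl:union}
If $Q_i$ is $J_i$-small for $i=1,2$ and $J_1\cap J_2=\varnothing$, then $Q_1\cup Q_2$ is $(J_1\cup J_2)$-small.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:union}]
A $(J_1\cup J_2)$-time is both a $J_1$-time and a $J_2$-time. So it suffices to show that, if $\sigma$ is the disjoint union of $\sigma_1$ and $\sigma_2$ and $Q_i$ is $\sigma_i$-porous in $I$, then $Q_1\cup Q_2$ is $\sigma$-porous in $I$. This is clear for $\sigma=\varnothing$. Otherwise, let the highest band $[l,r]$ belong to $\sigma_1$, say. Every subinterval of length $r$ contains one of length $l$ in which $Q_1$ is $(\sigma_1\setminus\{[l,r]\})$-porous. There $Q_2$ is still $\sigma_2$-porous, and induction on $|\sigma|$ applies.
\end{proof}

Let $\mathcal I$ consist of the sets $Q$ such that, for every finite $X\subseteq\mathcal S$, there is a finite $J\subseteq\mathcal S\setminus X$ for which $Q$ is $J$-small. By Claim \ref{cl:union} and the remarks preceding it, $\mathcal I$ is a proper translation-invariant ideal containing $\Z\setminus\N$. Hence the ultrafilters disjoint from $\mathcal I$ form a subflow $\Lambda$ of $\N^*$, and the large sets are those outside $\mathcal I$.

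Now let $\rho$ and $\mathcal L$ be given. For each $L\in\mathcal L$, there is a finite $X_L\subseteq\mathcal S$ such that $L$ is not $J$-small for any $J$ disjoint from $X_L$. By Claim \ref{cl:free}, some $\rho$-wide scale $B\in\mathcal S$ lies outside all the $X_L$. Let $l_0,l_1,\dots$ be the left endpoints of its bands. Any $Q$ satisfying $(*)$ is $\{B\}$-small. If $L\setminus Q$ were in $\mathcal I$, it would be $J$-small for some $J$ disjoint from $X_L\cup\{B\}$. Then $L$ would be $(J\cup\{B\})$-small, contrary to the choice of $X_L$.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $F$ be an irreducible $\tau$-closed subgroup of $G$. There is $v\in M$ such that, for every $f\in F$, some $p\in\N^*$ satisfies $p+e=e$ and $p+v=f$.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of $\{(x,xf):x\in M,\ f\in F\}$. It is the least closed invariant set with trace $F$. The set $\Phi:=\{v:(e,v)\in Z\}$ is closed in $M$, contains $e$, and satisfies $\Phi F=\Phi$.

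List the clopen subsets of $M$ as $(V_\alpha)_{\alpha<\cc}$. Define continuous equivariant maps
\[
\eta_\alpha\colon M\to\Omega,\quad x\mapsto\{n:n+x\in V_\alpha\},
\qquad\text{and}\qquad
\pi_\alpha:=(\eta_\gamma)_{\gamma<\alpha}\colon M\to\Omega^\alpha .
\]
With $\Lambda$ as in Lemma \ref{lem:ideal}, we construct $v_\alpha\in\Phi$ for $\alpha\le\cc$, such that $\pi_\gamma(v_\alpha)=\pi_\gamma(v_\gamma)$ for $\gamma<\alpha$ and
\begin{equation}\label{eq:ind}
(e,\pi_\alpha(f))\in\Lambda\cdot(e,\pi_\alpha(v_\alpha))\qquad\text{for all }f\in F .
\end{equation}
As $\pi_\cc$ is injective, $v:=v_\cc$ will do.

We may take $v_0:=e$, because $\Lambda+e=M$. At a limit ordinal $\alpha$, compactness gives $v_\alpha\in\Phi$ compatible with the earlier choices. For fixed $f$, the elements of $\Lambda$ witnessing \eqref{eq:ind} at the earlier stages form a decreasing chain of non-empty closed sets, so \eqref{eq:ind} persists.

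Suppose now that $v_\alpha$ is given, and write $\eta:=\eta_\alpha$ and $\pi:=\pi_{\alpha+1}$. The set
\[
A:=\{a\in F:\pi_\alpha(a)=\pi_\alpha(e)\}
\]
is a $\tau$-closed subgroup, and $\pi_\alpha(xa)=x\cdot\pi_\alpha(a)=\pi_\alpha(x)$ for all $x\in M$ and $a\in A$. By Zorn's lemma, $\{x\in\Phi:\pi_\alpha(x)=\pi_\alpha(v_\alpha)\}$ contains a minimal non-empty closed set $K$ with $KA_\infty=K$. Fix $w\in K$, and let $H$ be the trace of $\Lambda\cdot(e,w)$. Then $H$ is $\tau$-closed, and $H\subseteq F$ because $w\in\Phi$.

\begin{claim}\label{cl:HA}
$HA_\infty=F$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:HA}]
Given $f\in F$, use \eqref{eq:ind} to find $p\in\Lambda$ with $p+e=e$ and $\pi_\alpha(p+w)=\pi_\alpha(f)$. Then $h:=e+p+w$ lies in $H$, and $\pi_\alpha(h)=\pi_\alpha(f)$. Applying $h^{-1}$ on the left shows that $h^{-1}f\in A$. Thus $HA=F$, and Lemma \ref{lem:core} applies.
\end{proof}

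Choose $a_1,a_2,\ldots\in A_\infty$ such that the $\eta(a_i)$ are dense in $\eta(A_\infty)$. For $l\in\N$, let $\mathcal W_l$ be the finite family of sets $\eta(wb)\cap[0,l)$ with $b\in A_\infty$.

\begin{claim}\label{cl:b}
There are a function $\rho\colon\N\to\N$ and elements $b(l,u)\in A_\infty$, for $l\in\N$ and $u\in\mathcal W_l$, such that
\begin{enumerate}
\item $\eta(w\,b(l,u))\cap[0,l)=u$;
\item for each $i\le l$, every interval of length $\rho(l)$ contains an interval of length $3l$ on which $\eta(w\,b(l,u))$ and $\eta(wa_i)$ agree.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:b}]
The set $W:=\{x\in K:\eta(x)\cap[0,l)=u\}$ is non-empty and open in $K$. By minimality, finitely many of its right translates by elements of $A_\infty$ cover $K$. So finitely many right translates of $E:=\{b\in A_\infty:wb\in W\}$ cover $A_\infty$. By irreducibility, $E$ is $\tau$-dense in $A_\infty$.

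The pairs $(x,y)$ such that $\eta(xa_i)$ and $\eta(y)$ agree on no interval of length $3l$ form a closed invariant subset of $M\times M$. Its trace omits $a_i$. By irreducibility again, some $b=b(l,u)\in E$ lies outside these traces for all $i\le l$. For each such $i$, the set of $x\in M$ for which $\eta(xb)$ and $\eta(xa_i)$ agree on $[0,3l)$ is then non-empty and open. The orbit of $w$ visits it with bounded gaps. As there are finitely many pairs $(u,i)$ for each $l$, a suitable $\rho(l)$ exists.
\end{proof}

The space $\Omega^{\alpha+1}$ has weight less than $\cc$. So there is $D\subseteq H\times\N$, of size less than $\cc$, such that the points $\pi(ha_i)$ with $(h,i)\in D$ are dense among those with $(h,i)\in H\times\N$. Identify $\Omega^{\alpha+1}$ with $\{0,1\}^{\Z\times(\alpha+1)}$. For $x,y\in M$ and a finite set $s$ of coordinates, put
\[
L_s(x,y):=\{n\in\Z:\pi(n+x)\text{ and }\pi(n+y)\text{ agree on }s\}.
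\]
If $h\in H$, then some $p\in\Lambda$ satisfies $p+e=e$ and $p+w=h$. Hence $p+wa_i=ha_i=p+ha_i$, and $L_s(wa_i,ha_i)$ is large. Apply Lemma \ref{lem:ideal} to $\rho$ and to the family of these sets, with $(h,i)\in D$ and $s$ arbitrary, to obtain $l_0<l_1<\cdots$.

Set $b_{-1}:=e$ and $b_m:=b\bigl(l_m,\eta(wb_{m-1})\cap[0,l_m)\bigr)$ for $m\in\omega$. Let $v'\in K$ be a cluster point of the sequence $(wb_m)$. By Claim \ref{cl:b}(i), $\eta(v')$ agrees with $\eta(wb_m)$ on $[0,l_{m+1})$. It follows that, for all $i,k\in\N$, the set
\[
Q_{i,k}:=\{n\in\Z:\eta(v')\text{ and }\eta(wa_i)\text{ differ somewhere on }[n-k,n+k]\}
\]
satisfies $(*)$: once $l_m\ge\max(i,k)$, take the middle third of the interval given by Claim \ref{cl:b}(ii).

Fix $(h,i)\in D$. Since $\pi_\alpha(v')=\pi_\alpha(wa_i)$, for each $s$ there is $k$ such that
\[
L_s(v',ha_i)\supseteq L_s(wa_i,ha_i)\setminus Q_{i,k}.
\]
So the sets $L_s(v',ha_i)$ are all large. They form a downward directed family, so some $p\in\Lambda$ contains them all, and then $\pi(p+v')=\pi(p+ha_i)$. Choose $r\in\beta\Z$ with $r+p+e=e$. Acting by $r+p\in\Lambda$, we find that $(e,\pi(ha_i))$ belongs to the flow $Y:=\Lambda\cdot(e,\pi(v'))$. By the choice of $D$, the same holds for all $(h,i)\in H\times\N$.

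Finally, let $h\in H$ and $a\in A_\infty$. Acting by $h^{-1}$ gives $(h^{-1},\pi(a_i))\in Y$ for all $i$. As $\pi(a)$ is in the closure of the $\pi(a_i)$, we get $(h^{-1},\pi(a))\in Y$, and acting by $h$ gives $(e,\pi(ha))\in Y$. By Claim \ref{cl:HA}, the point $v_{\alpha+1}:=v'$ satisfies \eqref{eq:ind}.
\end{proof}

\begin{corollary}\label{cor:closed}
Let $\chi\colon\N^*\to\R$ be a homomorphism and $F$ a $\tau$-closed subgroup of $G$. If $\chi(F)\subseteq\Z$, then $\chi(F)=\{0\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:pair} to $F_\infty$. The equations $p+e=e$ and $p+v=f$ give $\chi(p)=0$ and $\chi(f)=\chi(v)$. So $\chi$ is constant, hence zero, on $F_\infty$. Now use Lemma \ref{lem:cubes}.
\end{proof}

\begin{corollary}\label{cor:hom}
Every homomorphism $\chi$ from $\N^*$, $\beta\N$, $\Z^*$, or $\beta\Z$ to $\Z$ is zero.
\end{corollary}

\begin{proof}
We have $\chi(p)=\chi(e+p+e)\in\chi(G)$, and $\chi(G)=\{0\}$ by Corollary \ref{cor:closed}.
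\end{proof}

\section{Coding sets of integers}\label{sec:code}

From now on, $S$ is either $\N^*$ or $\Z^*$. In the next definition and proposition, $M$ may be any minimal left ideal of $\beta\Z$ contained in $S$, and $e$ any idempotent in $M$. We write $\sqcup$ for disjoint union.

\begin{definition}\label{def:code}
A \evid{code over $(M,e)$} consists of sets
\[
P=S+w\qquad\text{and}\qquad R=\{(x,y,z)\in S^3:(x,y,z,x+s)\in S\cdot\bar w\},
\]
where $w,s\in S$ and $\bar w\in S^4$, together with a map $\theta\colon P\to\Omega$. Writing $P_m:=\{z\in P:z+e=m\}$ for $m\in M$, we require the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\theta(P_m)=\Omega$ for every $m\in M$.
\item If $(x,y,z)\in R$, then $x,y,z$ lie in the same $P_m$ and $\theta(z)=\theta(x)\sqcup\theta(y)$.
\item Every $P_m$ contains a \evid{frame}. This is a family $(z_E)$, indexed by the finite sets $E\subseteq\Z$, such that
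\begin{itemize}
\item $\theta(z_E)=E$, and $(z_E,z_{E'},z_{E\cup E'})\in R$ whenever $E\cap E'=\varnothing$;
\item for all $z\in P_m$ and $k\in\Z$, there is $z'$ with $(z_{\{k\}},z,z')\in R$ or $(z_{\{k\}},z',z)\in R$.
\end{itemize}
\end{enumerate}
\end{definition}

The definition does not mention the topology, so automorphisms of $S$ carry codes to codes. Nevertheless, the form of $P$ and $R$ forces them to be closed and invariant. To build a code, we use an irreducible preimage in the spirit of Gleason \cite{Gl}.

\begin{proposition}\label{prop:code}
There is a code over $(M,e)$ with $\theta(p+z)=p\cdot\theta(z)$ for all $p\in\beta\Z$ and $z\in P$.
\end{proposition}

\begin{proof}
Throughout the proof, $C,C',C_1,\dots$ denote periodic subsets of $\Z$; these are dense in $\Omega$. An ultrafilter acts on $C$ through its residue modulo a period of $C$. Hence $e\cdot C=C$, and each $m\in M$ acts as a Boolean automorphism on the periodic sets. In particular, a subflow of $M\times\Omega^k$ containing all points $(e,C_1,\dots,C_k)$ is the whole of $M\times\Omega^k$.

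Choose $\bar A=(A_1,\dots,A_4)\in\Omega^4$ that agrees with each periodic quadruple $\bar C$ on arbitrarily long intervals of $\N$. The $p\in\N^*$ with $p\cdot\bar A=p\cdot\bar C$ form a non-empty left ideal of $\beta\Z$, so one of them satisfies $p+e=e$, and then $p\cdot\bar C=\bar C$. Therefore,
\begin{equation}\label{eq:full}
S\cdot(e,\bar A)=M\times\Omega^4 .
\end{equation}
Put $\theta(z):=z\cdot A_1$. The map $z\mapsto(z+e,\theta(z))$ is a continuous equivariant surjection $S\to M\times\Omega$, and we say that $z$ \emph{lies over} its image. By Zorn's lemma, there is a subflow $P\subseteq S$ that is minimal among those mapping onto $M\times\Omega$. Thus (C1) holds, and $P=S+w$ for any $w\in P$ over $(e,A_1)$. For each $C$, choose $s_C\in P$ over $(e,C)$. Replacing $s_C$ by $e+s_C$, we may assume that $e+s_C=s_C$.

\begin{claim}\label{cl:lift}
Let $x_0,x$ be points of a flow with $e\cdot x=x$, and let $u\in P$ lie over $(e,A)$. If $(x,e,C)\in S\cdot(x_0,e,A)$ for all $C$, then $(x,s_C)\in S\cdot(x_0,u)$ for all $C$.
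\end{claim}

\begin{proof}[Proof of Claim \ref{cl:lift}]
The set $P':=\{z\in P:(z\cdot x,z)\in S\cdot(x_0,u)\}$ is closed and invariant. Note that $z\cdot x=x$ whenever $z+e=e$. So, if $p\in S$ and $p\cdot(x_0,e,A)=(x,e,C)$, then $p+u$ is a point of $P'$ over $(e,C)$. Hence $P'$ maps onto $M\times\Omega$, and $P'=P$. In particular, $s_C\in P'$.
\end{proof}

For $X,Y,Z\in\Omega$, let $\Delta(X,Y,Z)$ be the set of integers at which the indicator functions fail to satisfy $1_X+1_Y=1_Z$. The map $\Delta$ is continuous and equivariant. Put $A_4':=A_4\setminus\Delta(A_1,A_2,A_3)$. Choose $w_i\in P$ over $(e,A_i)$ for $i\le3$, and $w_4\in P$ over $(e,A_4')$. Define $R$ by means of $\bar w:=(w_1,\dots,w_4)$ and $s:=s_\Z$.

If $(x,y,z,x+s)=p\cdot\bar w$, then $x,y,z\in P_{p+e}$ and
\[
\Z=\theta(x+s)=(p\cdot A_4)\setminus\Delta(\theta(x),\theta(y),\theta(z)).
\]
This proves (C2).

\begin{claim}\label{cl:per}
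If $C_3=C_1\sqcup C_2$, then $(s_{C_1},s_{C_2},s_{C_3})\in R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:per}]
Start from \eqref{eq:full} and apply Claim \ref{cl:lift} to $A_1$, $A_2$, and $A_3$ in turn, each time collecting the other coordinates in $x_0$ and $x$. For all $C_1,\dots,C_4$, we obtain $p\in S$ with
\[
p\cdot(e,w_1,w_2,w_3,A_4)=(e,s_{C_1},s_{C_2},s_{C_3},C_4).
\]
If $C_3=C_1\sqcup C_2$, then also $p\cdot A_4'=C_4\setminus\Delta(C_1,C_2,C_3)=C_4$. As $C_4$ is arbitrary, Claim \ref{cl:lift} yields $(s_{C_1},s_{C_2},s_{C_3},s)\in S\cdot\bar w$. It remains to note that $s_{C_1}+s=s_{C_1}+e+s=s$.
\end{proof}

We turn to (C3). For $y\in M$, put $\sigma_C(y):=y+s_{C'}$, where $C'$ is the periodic set with $y\cdot C'=C$. Since $C'$ is a locally constant function of $y$, the map $\sigma_C\colon M\to P$ is continuous, and $\sigma_C(y)$ lies over $(y,C)$. The union of the ranges of the $\sigma_C$ is the invariant set $\bigcup_C(M+s_C)$, which is dense in $P$ by the minimality of $P$. By Claim \ref{cl:per},
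\begin{equation}\label{eq:sigma}
(\sigma_{C_1}(y),\sigma_{C_2}(y),\sigma_{C_1\cup C_2}(y))\in R\qquad\text{whenever }C_1\cap C_2=\varnothing .
\end{equation}

Fix $m\in M$. Let $\mathcal U$ be a free ultrafilter on $\N$, and let $\mathcal V$ be an ultrafilter on the set $M$ containing all neighbourhoods of $m$ and all dense open sets. For finite $E\subseteq\Z$, define
\[
z_E:=\lim_{y\to\mathcal V}\ \lim_{l\to\mathcal U}\ \sigma_{E+l!\Z}(y).
\]
Then $z_E$ lies over $(m,E)$. Since $R$ is closed, \eqref{eq:sigma} gives the first property of a frame.

For the second, let $z\in P_m$, and assume first that $k\notin\theta(z)$. Let $W$ be a clopen neighbourhood of $z$ in $P$ such that $k\notin\theta(x)$ for all $x\in W$. The set $O:=\bigcup_C\sigma_C^{-1}(W)$ is open, and its closure contains $m$ by the density just noted. This closure is open, as $M$ is extremally disconnected, so $O\in\mathcal V$. Now let $y\in O$, say $\sigma_C(y)\in W$. For large $l$, the set $k+l!\Z$ is disjoint from $C$. By \eqref{eq:sigma}, the point $\sigma_{k+l!\Z}(y)$ then belongs to the closed set
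\[
\{x:(x,x',x'')\in R\text{ for some }x'\in W\text{ and }x''\in P\}.
\]
Hence so does $z_{\{k\}}$. Shrinking $W$ to $z$ and using compactness, we find $z'$ with $(z_{\{k\}},z,z')\in R$.

If $k\in\theta(z)$, we take $W$ such that $k\in\theta(x)$ for all $x\in W$. Then $k+l!\Z\subseteq C$ for large $l$, and the same argument, with $W$ in the third coordinate, gives $(z_{\{k\}},z',z)\in R$.
\end{proof}

\section{Representing functions and their properties}\label{sec:rep}

We return to the fixed pair $(M,e)$, with $M\subseteq\N^*$. Let $\varphi$ be an automorphism of $S$, take $\varepsilon$ from Lemma \ref{lem:sign}, and put $\psi:=\varepsilon\varphi$. Then $\psi\colon S\to\Z^*$ is a homomorphism with $\psi(n+p)=n+\psi(p)$ for all $n\in\Z$. We say that a function $f$ \evid{represents} $\psi$ at $p$ if $f(p)\in\Z+\psi(p)$. The goal of this section is to find one function that does so at all points of $\N^*$ (Proposition \ref{prop:linear}).

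\begin{proposition}\label{prop:local}
The map $\psi$ is represented at each $p\in S$ by some function. Moreover, there is $f\colon\omega\to\Z$ such that
\begin{enumerate}
\item $f(n+e)=f(n)+\psi(e)$ for all $n\in\omega$;
\item for every $q\in\N^*$ and every neighbourhood $V$ of $e$ in $M$, there is $n\in\omega$ such that $n+q+e\in V$ and $f$ represents $\psi$ at $n+q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The minimal left ideals of $S$ are the minimal left ideals of $\beta\Z$ contained in $S$. So Proposition \ref{prop:code} provides a code over $(\varphi(M),\varphi(e))$. Pull it back by $\varphi$ and, if $\varepsilon=-1$, reflect all subsets of $\Z$. We obtain a code $(P,R,\theta)$ over $(M,e)$ such that
\begin{equation}\label{eq:twist}
\theta(n+z)=n\cdot\theta(z)\quad\text{and}\quad\theta(p+z)=\psi(p)\cdot\theta(z)\qquad(n\in\Z,\ p\in S,\ z\in P).
\end{equation}

Let $b_k(z)\in\{0,1\}$ indicate whether $k\in\theta(z)$. We do not know that $b_k$ is continuous on $P$, but it is continuous on each $P_y$. Indeed, if $(z_E)$ is a frame in $P_y$, then by (C2) and (C3) the two level sets of $b_k$ in $P_y$ are the closed sets
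\[
\{z:(z_{\{k\}},z,z')\in R\text{ for some }z'\}\quad\text{and}\quad\{z:(z_{\{k\}},z',z)\in R\text{ for some }z'\}.
\]

Fix $m\in M$, and extend $b_0|_{P_m}$ to a continuous function $h\colon P\to\{0,1\}$. By (C2) and the compactness of $R$, there is an open neighbourhood $U$ of $m$ such that
\begin{equation}\label{eq:add}
h(z_1)+h(z_2)=h(z_3)\qquad\text{whenever }(z_1,z_2,z_3)\in R\text{ and }z_1+e\in U .
\end{equation}
Call $y$ \evid{$m$-tame} if $y\in U$ and $h=b_{\kappa(y)}$ on $P_y$ for some integer $\kappa(y)$, which is unique by (C1). The point $m$ is $m$-tame. Furthermore, if $y\in U$ and a frame in $P_y$ has $h(z_{\{k\}})=1$ for some $k$, then $y$ is $m$-tame: by \eqref{eq:add}, $h$ takes the values $0$ and $1$, respectively, on the two level sets above.

\begin{claim}\label{cl:tame}
If $y\in M$, $p\in S$, and $p+y$ is $m$-tame, then $n+y$ is $m$-tame for $p$-most $n$.
\end{claim}

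\begin{proof}[Proof of Claim \ref{cl:tame}]
Let $(z_E)$ be a frame in $P_y$, and let $z$ be a cluster point of the sequence $(z_{[-j,j]})_{j\in\N}$. By the continuity of the $b_k$ on $P_y$, we have $\theta(z)=\Z$. Hence $\theta(p+z)=\Z$, and $h(p+z)=1$ by tameness. So, for $p$-most $n$, we have $n+y\in U$ and $h(n+z)=1$. For such an $n$, there is $j$ with $h(n+z_{[-j,j]})=1$, and \eqref{eq:add} yields $k$ with $h(n+z_{\{k\}})=1$. Since $(n+z_{E+n})_E$ is a frame in $P_{n+y}$, the point $n+y$ is $m$-tame.
\end{proof}

Define $f_m(n):=n+\kappa(n+e)$ if $n+e$ is $m$-tame, and $f_m(n):=0$ otherwise.

\begin{claim}\label{cl:fm}
If $p\in S$ and $p+e$ is $m$-tame, then $f_m(p)=\kappa(p+e)+\psi(p)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:fm}]
Given $A\subseteq\Z$, choose $z\in P_e$ with $\theta(z)=A$. By Claim \ref{cl:tame} and \eqref{eq:twist}, for $p$-most $n$ we have $h(n+z)=1$ if and only if $f_m(n)\in A$. By continuity, $h(p+z)=1$ if and only if $A\in f_m(p)$. On the other hand, tameness, \eqref{eq:twist}, and \eqref{eq:shift} show that $h(p+z)=1$ if and only if $A\in\kappa(p+e)+\psi(p)$.
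\end{proof}

Taking $m=p+e$ proves the first assertion of the proposition. Next, Claim \ref{cl:tame} implies that
\begin{itemize}
\item[$(\dagger)$] for all $m,y\in M$, there is a neighbourhood of $m$ in which every point of $\omega+y$ is $m$-tame.
\end{itemize}
Otherwise, $m=p+y$ for an ultrafilter $p$ containing $\{n\in\omega:n+y\text{ is not }m\text{-tame}\}$. This contradicts the claim if $p$ is free, and the tameness of $m$ if $p$ is principal.

For each $m$, choose a clopen neighbourhood $U_m$ as in $(\dagger)$, with $y=e$. By compactness, there is a finite clopen partition $W_1,\dots,W_r$ of $M$ with $W_i\subseteq U_{m_i}$, where $m_1=e$ and $W_1=U_e$. Put $f(n):=f_{m_i}(n)$ when $n+e\in W_i$. Then $f(p)=f_{m_i}(p)$ whenever $p\in\N^*$ and $p+e\in W_i$. Claim \ref{cl:fm}, with $p=n+e$, gives (i). For (ii), apply $(\dagger)$ with $m=e$ and $y=q+e$. Since $\omega+y$ is dense in $M$, some $n+y\in V\cap W_1$ is $e$-tame, and Claim \ref{cl:fm} applies to $n+q$.
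\end{proof}

\begin{corollary}\label{cor:unique}
If $f_1$ and $f_2$ represent $\psi$ at $p\in S$, then $f_1-f_2$ is constant on a member of $p$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:local} applied to $\varphi^{-1}$, the ultrafilter $p$ is an image of $\psi(p)$. After adding constants to $f_1$ and $f_2$, we can use Lemma \ref{lem:basic}(iii).
\end{proof}

Given $f\colon\omega\to\Z$, $n\in\omega$, and $q\in\N^*$, we set
\[
c(n,q):=\lim_{i\to q}\bigl(f(i+n)-f(i)\bigr)\qquad\text{and}\qquad\xi(q):=\bigl(c(1,n+q)\bigr)_{n\in\omega},
\]
where the limit is taken in the one-point compactification $\Z\cup\{\infty\}$. Both depend continuously on $q$. If $T$ denotes the left shift on sequences, then $\xi(p+q)=\lim_{n\to p}T^n\xi(q)$ for $p\in\beta\N$. We call $q$ \evid{regular} if $\xi(q)\in\Z^\omega$. In that case $c(n,q)=\Sigma_n\xi(q)$, where $\Sigma_nx$ denotes the sum of the first $n$ terms of $x$.

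\begin{lemma}\label{lem:cocycle}
Let $f\colon\omega\to\Z$ represent $\psi$ at some point of $\omega+q$, for every $q\in\N^*$. Let $p,q\in\N^*$ and $n\in\omega$.
\begin{enumerate}
\item If $f$ represents $\psi$ at $n+q$, then it does so at $q$ if and only if $c(n,q)$ is finite. In particular, $f$ represents $\psi$ at every regular point.
\item If $q$ and $p+q$ are regular, then $c(\cdot,q)$ represents $\psi$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $i\mapsto f(i+n)$ represents $\psi$ at $q$. So the ``if'' part is clear, and the converse is Corollary \ref{cor:unique}.

(ii) Both the hypothesis and the conclusion depend on $q$ only through $\xi(q)$. By Lemma \ref{lem:basic}(iv), there is an infinite $A\subseteq\N$ such that $\xi(q')=\xi(q)$ for every free ultrafilter $q'$ containing $A$. By (i), $f(q')$ is free for these $q'$, so $f(A)$ is infinite. We may therefore assume that $f(q)$ is thin. Writing $g:=c(\cdot,q)$, we have
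\[
f(p+q)=\lim_{n\to p}f(n+q)=\lim_{n\to p}\bigl(g(n)+f(q)\bigr)=g(p)+f(q).
\]
By (i), the left-hand side lies in $\Z+\psi(p)+\psi(q)=\Z+\psi(p)+f(q)$. Now cancel $f(q)$.
\end{proof}

\begin{lemma}\label{lem:global}
Some function $\omega\to\Z$ represents $\psi$ at every point of $\N^*$.
\end{lemma}

\begin{proof}
Take $f$ from Proposition \ref{prop:local}; it satisfies the hypothesis of Lemma \ref{lem:cocycle}. By Proposition \ref{prop:local}(i), each function $i\mapsto f(i+n)-f(n)$ maps $e$ to $\psi(e)$. By Corollary \ref{cor:unique} and the freeness of the action of $\Z$, any two of them agree on a member of $e$. Hence
\[
\xi(e)=a:=\bigl(f(n+1)-f(n)\bigr)_{n\in\omega}.
\]
The shifts of $a$ are thus dense in $X:=\xi(M)\cap\Z^\omega$, a closed subset of the complete metric space $\Z^\omega$.

For $k\in\N$, let $X_k$ be the closed set of all $(x,y)\in X^2$ such that $|\Sigma_nx-\Sigma_ny|\le k$ for every $n$ for which $(T^nx,T^ny)$ agrees with $(x,y)$ in the first $k$ places. These sets cover $X^2$. Indeed, for a pair outside all of them we could find $p\in\N^*$ along which $(T^nx,T^ny)\to(x,y)$ and $|\Sigma_nx-\Sigma_ny|\to\infty$. By Lemma \ref{lem:cocycle}(ii), both $n\mapsto\Sigma_nx$ and $n\mapsto\Sigma_ny$ would represent $\psi$ at $p$, contradicting Corollary \ref{cor:unique}.

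By Baire's theorem, there are $k$ and words $u,u'$ of length at least $k$, both occurring in $a$, such that $X_k$ contains all $(x,y)\in X^2$ where $x$ begins with $u$ and $y$ begins with $u'$. Let $w$ be an initial word of $a$ in which $u$ and $u'$ occur, at positions $d$ and $d'$. Let $V$ be the clopen neighbourhood of $e$ consisting of the $m\in M$ such that $\xi(m)$ begins with $w$. Then
\[
E:=\{i\in\omega:i+e\in V\}
\]
is the set of positions at which $w$ occurs in $a$, and it has bounded gaps.

Suppose that $i,i+n,j,j+n\in E$, and put $x:=T^{i+d}a$ and $y:=T^{j+d'}a$. As $w$ occurs at all four positions, $\Sigma_nx=f(i+n)-f(i)$ and $\Sigma_ny=f(j+n)-f(j)$, and these two numbers differ by at most $k$. So, for each fixed $n$, the difference $f(i+n)-f(i)$ is bounded on $\{i:i,i+n\in E\}$.

Now let $q\in\N^*$ contain $E$. By Proposition \ref{prop:local}(ii), there is $n\in\omega$ such that $E\in n+q$ and $f$ represents $\psi$ at $n+q$. We have just shown that $c(n,q)$ is finite, so $f$ represents $\psi$ at $q$. Finally, let $\delta(i)$ be the least $t\in\omega$ with $i+t\in E$. Since $\delta$ is bounded, $i\mapsto f(i+\delta(i))$ represents $\psi$ at every point of $\N^*$.
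\end{proof}

\begin{proposition}\label{prop:linear}
There is $\lambda\in\R$ such that $n\mapsto\lfloor\lambda n\rfloor$ represents $\psi$ at every point of $\N^*$.
\end{proposition}

\begin{proof}
Take $f$ from Lemma \ref{lem:global}. By Lemma \ref{lem:cocycle}(i), all points of $\N^*$ are regular, so $f(n+1)-f(n)$ is bounded. Fix $q\in\N^*$. By Lemma \ref{lem:cocycle}(ii) and Corollary \ref{cor:unique}, the function $c(\cdot,q)-f$ is constant on a member of each $p\in\N^*$, and hence is bounded. The closed sets
\[
\{q\in M:|c(n,q)-f(n)|\le k\text{ for all }n\in\omega\}\qquad(k\in\N)
\]
therefore cover $M$. One of them has non-empty interior, so it contains $j+e$ for all $j$ in a subset of $\omega$ with bounded gaps. Uniformly in these $j$ and in $n\in\omega$,
\[
f(n)+O(1)=c(n,j+e)=c(n+j,e)-c(j,e)=f(n+j)-f(j)+O(1).
\]
As $f$ has bounded increments, there is $C$ with $|f(n+j)-f(n)-f(j)|\le C$ for all $n,j\in\omega$. Fekete's lemma, applied to $f+C$ and $f-C$, gives $\lambda\in\R$ with $|f(n)-\lambda n|\le C$ for all $n\in\N$. Changing $f$ by a bounded function does not affect the points at which it represents $\psi$.
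\end{proof}

\section{Main result}

It remains to combine Proposition \ref{prop:linear} with Corollary \ref{cor:closed}.

\begin{theorem}\label{thm:main}
The identity is the only automorphism of each of the semigroups $\beta\N$ and $\N^*$. The only automorphisms of $\beta\Z$ and of $\Z^*$ are the identity and $p\mapsto-p$.
\end{theorem}

\begin{proof}
Let $\varphi$ be an automorphism of $S\in\{\N^*,\Z^*\}$, and let $\psi=\varepsilon\varphi$ and $\lambda$ be as in Sect.~\ref{sec:rep}. Put $g(n):=\lfloor\lambda n\rfloor$. For $p\in\N^*$, write $\psi(p)=k(p)+g(p)$ with $k(p)\in\Z$, and let $r(p):=\lim_{n\to p}(\lambda n-g(n))\in[0,1]$. The difference $g(m+n)-g(m)-g(n)$ takes only the values $0$ and $1$. Passing to iterated limits, we find that
\[
g(p+q)=\bigl(r(p)+r(q)-r(p+q)\bigr)+g(p)+g(q)\qquad(p,q\in\N^*),
\]
where the term in parentheses is an integer. Since $\psi$ is a homomorphism, so is $\chi:=k-r\colon\N^*\to\R$.

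Modulo $\Z$, the map $-\chi$ is the continuous homomorphism $\gamma\colon\N^*\to\R/\Z$ given by $\gamma(p):=\lim_{n\to p}(\lambda n+\Z)$. The subgroup $F:=\{x\in G:\chi(x)\in\Z\}$ is the trace of $\{(x,y)\in M^2:\gamma(x)=\gamma(y)\}$, so it is $\tau$-closed. By Corollary \ref{cor:closed}, $\chi(F)=\{0\}$.

Now $\gamma(G)=\gamma(M)$ is the closed subgroup of $\R/\Z$ generated by $\lambda$. If $\lambda\notin\Z$, it contains an element of finite order $d>1$. Then some $x\in G\setminus F$ has $x^d\in F$, whence $d\chi(x)=0$ and $x\in F$, a contradiction. So $\lambda\in\Z$ and $r=0$, and Corollary \ref{cor:hom} gives $k=0$. Thus $\psi(p)=g(p)$ on $\N^*$, with $g(n)=\lambda n$. The identity $\psi(1+p)=1+\psi(p)$ forces $\lambda=1$.

We have shown that $\psi$ fixes $\N^*$ pointwise. If $p\in S$ and $q\in\N^*$ is thin, then $p+q\in\N^*$, so $p+q=\psi(p)+q$ and $\psi(p)=p$. Hence $\varphi(p)=\varepsilon p$ for all $p\in S$. When $S=\N^*$, this requires $\varepsilon=1$.

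Finally, $\N$ is the centre of $\beta\N$ \cite[Chap.~6]{HS}, and $\Z$ is the group of units of $\beta\Z$. So an automorphism $\varphi$ of $\beta\N$ or $\beta\Z$ restricts to an automorphism $p\mapsto\varepsilon p$ of the remainder. For an integer $n$ in its domain, $\varphi(n)+\varphi(e)=\varphi(n+e)=\varepsilon n+\varphi(e)$, and therefore $\varphi(n)=\varepsilon n$.
\end{proof}

Theorem \ref{thm:main} does not extend to all countable abelian groups. Let $\Gamma$ be the countably infinite group of exponent $2$, and let $b\Gamma$ be its Bohr compactification. Composing the natural surjection $\beta\Gamma\to b\Gamma/\Gamma$ with a non-zero linear map into $\Gamma$ gives a non-zero homomorphism $\chi\colon\beta\Gamma\to\Gamma$ that vanishes on $\Gamma$. Then $p\mapsto\chi(p)+p$ is a discontinuous automorphism of $\beta\Gamma$. We leave open the problem of characterizing the countable groups $\Gamma$ for which every automorphism of $\beta\Gamma$ is continuous.

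\begin{thebibliography}{99}

\bibitem{AK} E.~Akin and S.~Kolyada, \emph{Li--Yorke sensitivity}, Nonlinearity \textbf{16} (2003), 1421--1433.

\bibitem{Au} J.~Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland Math. Stud. \textbf{153}, North-Holland, 1988.

\bibitem{EE} D.~B.~Ellis and R.~Ellis, \emph{Automorphisms and Equivalence Relations in Topological Dynamics}, London Math. Soc. Lecture Note Ser. \textbf{412}, Cambridge Univ. Press, 2014.

\bibitem{EGS} R.~Ellis, S.~Glasner, and L.~Shapiro, \emph{Proximal-isometric (PI) flows}, Adv. Math. \textbf{17} (1975), 213--260.

\bibitem{Gl} A.~M.~Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{HvM} K.~P.~Hart and J.~van Mill, \emph{Problems on $\beta\N$}, arXiv:2205.11204.

\bibitem{Hi} G.~Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27} (1952), 73--81.

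\bibitem{HS95} N.~Hindman and D.~Strauss, \emph{Topological and algebraic copies of $\N^*$ in $\N^*$}, New York J. Math. \textbf{1} (1995), 111--119.

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech Compactification: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Ku} K.~Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. \textbf{172} (1972), 299--306.

\bibitem{St} D.~Strauss, \emph{$\N^*$ does not contain an algebraic and topological copy of $\beta\N$}, J. London Math. Soc. (2) \textbf{46} (1992), 463--470.

\end{thebibliography}

\end{document}
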